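# Finite-step replica symmetry breaking and the Gardner temperature in the spin representation of the generalized random energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hierarchical $p$-body Ising spin glass that Obuchi, Takahashi and Takeda introduced as a spin representation of the generalized random energy model (GREM). Their solution uses a replica ansatz at $p=\infty$. We analyse the model rigorously at every sufficiently large finite $p$, for any number of levels and with no ansatz. The free energy differs from that of the GREM by $O(e^{-cp})$, uniformly in temperature. For generic hierarchy parameters, each of the $k$ freezing points of the GREM becomes a single sharp transition, at which the Parisi measure gains exactly one atom. The resulting $k$-step solution is exact down to a Gardner temperature and fails below it. We obtain the large-$p$ asymptotics of this temperature, including its prefactor.

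## 1. Introduction

Phases of mean-field spin glasses are classified by the Parisi measure, the order parameter that describes the overlap of two replicas [1]. A phase has $k$-step replica symmetry breaking ($k$RSB) when this measure consists of exactly $k+1$ atoms. The basic example with $k=1$ is the random energy model (REM), which is the limit $p\to\infty$ of the $p$-body Ising spin glass [2]. Gardner predicted that the 1RSB phase survives at finite $p$ but ends at a second transition [3].

The corresponding example for higher $k$ is the GREM [4], whose solution is rigorous [5]. Obuchi, Takahashi and Takeda [6] identified its RSB structure by the replica method and interpreted it through a generalized complexity. They also proposed a spin Hamiltonian with $p$-body interactions on nested sets of sites, related to an earlier model of Saakian [7]. For two levels and $p=\infty$, they checked that a list of replica saddle points reproduces the GREM.

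Exact finite-step RSB in Ising models has been established only recently. Following Talagrand's work at large $p$ [8], Zhou obtained both of Gardner's transitions for the pure $p$-body model [9], where only one step occurs before the continuous phase. For spherical spins, Talagrand produced many separated overlap regions [8], and Auffinger and Zeng proved 2RSB at zero temperature [10]. The closest result is that of Aronow and Lopatto [11]. For every $k$ they construct an Ising mixture with a $k$RSB phase, by adding interactions of successively higher degree. They also prove that a unique transition occurs as the last coefficient varies near its critical value. Their main theorems are local in the parameters of the constructed mixture.

These works leave three questions about the model of [6]. First, is it equivalent to the GREM, and with what error? Second, does the entire sequence RS, 1RSB, …, $k$RSB occur on cooling at a fixed finite $p$? Third, at what temperature does the GREM description stop being exact?

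We answer these questions for large $p$. The error in the free energy is exponentially small at all temperatures (theorem 1). For generic parameters the entire sequence occurs, with unique transition points (theorem 2). The last phase of the sequence ends at a temperature asymptotic to an explicit multiple of $p^{3/2}e^{-cp}$, with explicit $c$ (theorem 3). The method is to show that the unknown minimizer of the Parisi functional lies near finitely many points, and that its self-consistency equation is a contraction near each of them. The estimates are uniform in temperature, which allows us to reach inverse temperatures exponentially large in $p$.

Section 2 defines the model and its variational problem, and section 3 reduces that problem to the GREM. The successive transitions are treated in section 4 and the Gardner transition in section 5. We conclude in section 6. Estimates on the single-spin problem are proved in the appendices.

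## 2. The hierarchical spin model: (1) variational formula

### 2.1. Model

Take $0=N_0<N_1<\dots<N_K=N$ with $(N_\nu-N_{\nu-1})/N\to\lambda_\nu>0$, and numbers $a_\nu>0$ with sum $1$. The Hamiltonian of [6], in units with $J=1$, is

$$H=-\sum_{\nu=1}^K\ \sum_{i_1<\dots<i_p\le N_\nu}J^{(\nu)}_{i_1\cdots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad \sigma_i=\pm1 .$$

The couplings are independent centred Gaussians of variance $Na_\nu p!/(2N_\nu^p)$. We write $[\ ]$ for their average. If $R_\nu$ is the overlap of the first $N_\nu$ spins of two configurations, then

$$[H(\sigma)H(\sigma')]=\frac N2\sum_\nu a_\nu R_\nu^p+O(1).$$

By Gaussian interpolation, the $O(1)$ term does not affect the free energy $f_p(T)=-\lim_N T[\ln Z]/N$. We put

$$\beta=\frac1T,\quad \Lambda_\nu=\sum_{s\le\nu}\lambda_s,\quad A_\nu=\sum_{s\le\nu}a_s,\quad \kappa_\nu=\frac{a_\nu}{2\Lambda_\nu},\quad \kappa=\min_\nu\kappa_\nu .$$

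The associated GREM has branching parameters $\alpha_\nu=2^{\lambda_\nu}$. Let $\hat A$ be the least concave majorant of the points $(\Lambda_n,A_n)$, $0\le n\le K$. Denote its vertices by $0=n_0<n_1<\dots<n_k=K$, and write $j(s)=j$ for $n_{j-1}<s\le n_j$. The GREM freezes at the inverse temperatures

$$b_j=2\sqrt{\frac{(\Lambda_{n_j}-\Lambda_{n_{j-1}})\ln2}{A_{n_j}-A_{n_{j-1}}}},\qquad b_1<\dots<b_k,$$

and its free energy is [4, 5]

$$f_{\rm GREM}=-\sum_{s=1}^K\Big(\frac{\lambda_s\ln2}{g_s^*}+\frac{a_sg^*_s}{4}\Big),\qquad g_s^*=\min(\beta,b_{j(s)}). \tag{1}$$

We call the parameters *generic* if $A_n<\hat A(\Lambda_n)$ whenever $n$ is not a vertex. For $K=2$ this means $T_1\ne T_2$, where $T_\nu=\frac12\sqrt{a_\nu/\ln\alpha_\nu}$.

Throughout, $N\to\infty$ is taken first, and $p$ is a large integer, even or odd. Positive constants $c,C$ depend only on $(a_\nu,\lambda_\nu)$. The symbol $\delta$ denotes a quantity of the form $Ce^{-cp}$. All three may change from line to line. Errors $o(1)$ refer to $p\to\infty$ and are uniform in the stated range of $\beta$.

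### 2.2. Parisi formula

For $y\in[0,1]^K$, which represents $(R_1,\dots,R_K)$, define

$$h_s(y)=p\sum_{\nu\ge s}\kappa_\nu y_\nu^{p-1},\qquad \bar h_s=h_s(\mathbf 1),\qquad\theta(y)=\frac{p-1}{2}\sum_\nu a_\nu y_\nu^p .$$

Given a probability measure $\mu$ on $[0,1]^K$, set $\gamma_s(t)=\beta\mu\{h_s\le t\}$ and solve

$$\partial_t\Phi_s=-\tfrac12\big(\partial_x^2\Phi_s+\gamma_s(t)(\partial_x\Phi_s)^2\big),\qquad \Phi_s(\bar h_s,x)=T\ln(2\cosh\beta x). \tag{2}$$

The Parisi functional is

$$\mathcal P(\mu)=\sum_s\lambda_s\Phi_s(0,0)-\frac\beta2\int(\theta(\mathbf 1)-\theta(y))\,d\mu .$$

Call $\mu$ admissible if it is the law of $y_\nu=\Lambda_\nu^{-1}\sum_{s\le\nu}\lambda_sq_s(U)$, where $U$ is uniform on $[0,1]$ and each $q_s:[0,1]\to[0,1]$ is nondecreasing. The covariance is convex on the positive orthant. The multi-species Parisi formula [12] therefore gives

$$-f_p(T)=\inf\{\mathcal P(\mu):\mu\text{ admissible}\}. \tag{3}$$

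By theorem 1.2 of Chen, Issa and Mourrat [13], all minimizers give the same law to $(h_s(y))_s$. Since $y\mapsto(h_s(y))_s$ is injective, the minimizer is unique. This is the Parisi measure.

We also use the standard stochastic description of (2) [14, 15]. Put $u_s=\partial_x\Phi_s$ and $\chi_s=\partial_x^2\Phi_s$. The function $\Phi_s$ is even in $x$, with $|u_s|<1$ and $\chi_s>0$. Let $B$ be a Brownian motion, let $dX_t=\gamma_s(t)u_s(t,X_t)dt+dB_t$ with $X_0=0$, and define

$$\Gamma_s(t)=\mathbb E\,u_s(t,X_t)^2,\qquad D_s(t)=\int_0^t(1-\Gamma_s),\qquad S_s=\Phi_s(0,0)-\frac12\int_0^{\bar h_s}\gamma_s .$$

Then $\Gamma_s$ is $C^1$, with $\Gamma_s(0)=0$ and $\Gamma_s'=\mathbb E\chi_s^2$. As a functional of $\gamma_s$, the value $\Phi_s(0,0)$ is continuous in $L^1$, and its derivative in the direction $\tilde\gamma-\gamma_s$ is $\frac12\int(\tilde\gamma-\gamma_s)\Gamma_s\,dt$.

### 2.3. Saddle point

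Following an idea of [13], we minimize $\mathcal P$ over all probability measures on $[0,1]^K$. A minimizer $\mu$ exists by compactness. Varying $\mu$ towards a point mass shows that its support consists of global minimizers of

$$G(y)=\theta(y)-\sum_s\lambda_s\int_0^{h_s(y)}\Gamma_s=\sum_s\lambda_sD_s(h_s(y))-\frac12\sum_\nu a_\nu\,\omega(y_\nu). \tag{4}$$

Here $\omega(y)=py^{p-1}-(p-1)y^p$ increases from $0$ to $1$. The gradient of $G$ is

$$\partial_\nu G=\frac{a_\nu}{2}p(p-1)y_\nu^{p-2}\big(y_\nu-F_\nu(y)\big),\qquad F_\nu(y)=\sum_{s\le\nu}\frac{\lambda_s}{\Lambda_\nu}\Gamma_s(h_s(y)). \tag{5}$$

At a minimizer of $G$, the value $y_\nu=1$ is impossible because $F_\nu<1$. The value $y_\nu=0$ requires $F_\nu=0$, since otherwise $G$ would decrease as $y_\nu$ grows. Hence

$$y=F(y)\quad\text{on the support of }\mu. \tag{6}$$

Moreover, the minimizers of $G$ are totally ordered coordinatewise. To see this, replace two of them, $y$ and $y'$, by their coordinatewise minimum and maximum. The sums $\theta(y)+\theta(y')$ and $h_s(y)+h_s(y')$ are preserved, while the two values of $h_s$ move apart. They move strictly apart for $s=1$ if $y$ and $y'$ are not comparable. Since $\int_0^t\Gamma_s$ is strictly convex in $t$, this would lower $G(y)+G(y')$, which is impossible.

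Consequently $\mu$ is admissible, with $q_s=\Gamma_s(h_s(y))$. It is therefore the Parisi measure, and (3) also holds without the admissibility constraint.

## 3. The hierarchical spin model: (2) reduction to the GREM

We now locate the Parisi measure $\mu$ at large $p$. We assume $\beta\ge b_1/2$ and treat higher temperatures in section 3.4.

### 3.1. Bounds on the breaking parameters

Using $\int_0^{\bar h_s}\gamma_s=\beta\int(\bar h_s-h_s)\,d\mu$, we rewrite the functional as

$$\mathcal P(\mu)=\sum_s\lambda_sS_s+\frac\beta4\sum_\nu a_\nu\int(1-\omega(y_\nu))\,d\mu. \tag{7}$$

Every term is nonnegative, by (A.4). The Gaussian maximal inequality gives $\mathcal P(\mu)=-f_p\le T\ln2+\sqrt{\ln2}$, so every term is also at most $C$.

Inequality (A.5) then yields a constant $t_0$ such that $\gamma_s(t)\ge c$ for $t\ge t_0$. For an upper bound we use

$$\omega(y)\le z(1-\ln z),\qquad z=y^{p-1}. \tag{8}$$

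If $h_s(y)\le\bar h_s-\kappa p/2$, then some $\nu$ has $y_\nu^{p-1}\le1-c$, and so $1-\omega(y_\nu)\ge c$. Thus (7) gives $\gamma_s(\bar h_s-\kappa p/2)\le C$. Inserting the two bounds in (A.2) and (A.3), we obtain

$$1-\Gamma_s(t)\le Ce^{-ct}\qquad\text{for all }t, \tag{9}$$

$$\Gamma_s'(t)\le C(1-\Gamma_s(t))\qquad\text{for }t\le\bar h_s-\kappa p/2-1. \tag{10}$$

### 3.2. Location of the support

Let $y$ be a support point. Equations (6) and (9) give

$$1-y_\nu\le C\exp(-cp\,y_\nu^{p-1}).$$

Hence, for a large constant $L$, the inequality $y_\nu^{p-1}\ge L(\ln p)/p$ implies $1-y_\nu\le p^{-2}$, and therefore $y_\nu^{p-1}\ge1/2$. Let $n=n(y)$ be the largest $\nu$ satisfying that inequality, with $n=0$ if there is none. For $s\le n$ we have $h_s(y)\ge\kappa p/2$, so $1-\Gamma_s(h_s(y))\le\delta$.

To control the other coordinates, set $y_\nu$ to zero for all $\nu>n$. This cannot decrease $G$. Since each $D_s$ is increasing, (4) and (8) yield

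$$\sum_{s>n}\lambda_sD_s(h_s(y))\le\frac12\sum_{\nu>n}a_\nu\omega(y_\nu)=o(1).$$

By (10), $\Gamma_s(t)\le Ct$ on $[0,1]$, so $D_s(t)\ge c\min(t,1)$. It follows that $h_s(y)$ and $\Gamma_s(h_s(y))$ are $o(1)$ for $s>n$. Equation (6) then gives $y_\nu=\Lambda_n/\Lambda_\nu+o(1)\le1-c$ for $\nu>n$. This improves the previous bounds to $h_s(y)\le\delta$ and $\Gamma_s(h_s(y))\le\delta$ for $s>n$. Using (6) once more, we find

$$|y-v^n|\le\delta,\qquad v^n_\nu=\min(1,\Lambda_n/\Lambda_\nu),\qquad h_s(y)=p\sum_{s\le\nu\le n}\kappa_\nu+O(\delta). \tag{11}$$

We call the part of the support near $v^n$ *corner $n$*, and say that it is occupied if it is nonempty. It describes two replicas that almost agree on the first $N_n$ spins and are almost orthogonal on the remaining blocks.

### 3.3. Weights of the corners

Define $g_s=\beta\mu\{n(y)<s\}$ for $1\le s\le K+1$. Then $g_{K+1}=\beta$, and $\Delta_n=g_{n+1}-g_n$ is $\beta$ times the mass of corner $n$. For $s\le K$, (11) shows that $\gamma_s=g_s$ on $[\delta,\kappa p/2]$. Section 3.1 therefore gives $c\le g_s\le C$.

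In particular, corner $0$ is occupied, and hence $\min G=O(\delta)$. By (4) and (A.7), the value of $G$ at $v^n$, or at any point of corner $n$, is $W_n+O(\delta)$, where

$$W_n=\sum_{s\le n}w_s(g_s),\qquad w_s(g)=\frac{2\lambda_s\ln2}{g^2}-\frac{a_s}2 .$$

Since the support minimizes $G$, we conclude that

$$W_n\ge-\delta\quad\text{for all }n,\qquad |W_n|\le\delta\quad\text{if }\Delta_n>0. \tag{12}$$

Let $W_n^*$ and $\Delta_n^*$ be the same expressions evaluated at $g^*$, with $g^*_{K+1}=\beta$. The slope of $\hat A$ on its $j$th segment is $4\ln2/b_j^2$, so

$$W_n^*\ge\tfrac12\big(\hat A(\Lambda_n)-A_n\big)\ge0. \tag{13}$$

Also, $\Delta_n^*>0$ only when $n=n_j$ with $b_j<\beta$, and in that case $W_n^*=0$.

Put $d_s=g_s-g_s^*$ and note that $d_{K+1}=0$. Since $w_s'\le-c$ on the relevant range, summation by parts gives

$$c|d|^2\le\sum_s\big(w_s(g_s^*)-w_s(g_s)\big)d_s=\sum_{n=1}^K(W_n^*-W_n)(\Delta_n^*-\Delta_n).$$

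Here $W_n^*(\Delta_n^*-\Delta_n)=-W_n^*\Delta_n\le0$. Treating the cases $\Delta_n>0$ and $\Delta_n=0$ separately, (12) gives $-W_n(\Delta_n^*-\Delta_n)\le\delta|\Delta_n^*-\Delta_n|$. Thus $c|d|^2\le\delta|d|$, that is,

$$g_s=g_s^*+O(\delta). \tag{14}$$

### 3.4. Thermodynamic functions

We evaluate (7). Equation (A.7) gives $S_s=\ln2/g_s+O(\delta)$. In the integral $\beta\int(1-\omega(y_\nu))d\mu$, the corners $n<\nu$ contribute $g_\nu+O(\delta)$. On the other corners we use $1-\omega(y_\nu)\le p^2(1-y_\nu)$ and (6). For $s\le\nu$, (A.6) and (A.7) give

$$\beta\int_{n(y)\ge\nu}\big(1-\Gamma_s(h_s(y))\big)d\mu\le\mathbb E\chi_s(\kappa p/4,X_{\kappa p/4})\le\delta,$$

so these corners contribute $O(\delta)$. Together with (14), this proves $f_p=f_{\rm GREM}+O(\delta)$.

At $\beta=b_1/2$ we have $W_n^*\ge c$ for all $n\ge1$, so only corner $0$ is occupied. On that corner, (6) and (10) give $|y|\le Cp|y|^{p-1}$, which forces $y=0$. Thus the free energy equals its annealed value. Gaussian integration by parts shows that $\ln[Z]-[\ln Z]$ is nondecreasing in $\beta$. The annealed value therefore persists for all $\beta\le b_1/2$, and by uniqueness $\mu$ is the point mass at $0$ there.

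Finally we relate $\mu$ to the Gibbs average $\langle\ \rangle$. Section 2 does not use the normalization of the $a_\nu$, so we may vary one of them. Simultaneously rescale $y_\nu$ on the support so that $a_\nu y_\nu^{p-1}$ stays fixed. The functions $\gamma_s$ are unchanged, and $\Phi_s(0,0)$ changes by $\beta/2$ times the change in $\bar h_s$. Along this family,

$$\frac{d\mathcal P}{da_\nu}=\frac\beta4\Big(1-\int y_\nu^p\,d\mu\Big).$$

This smooth function touches $-f_p$ from above, and $-f_p$ is convex in $\sqrt{a_\nu}$. Hence $-f_p$ has the same derivative. By convexity, that derivative is the limit of the finite-$N$ derivatives $\frac\beta4(1-[\langle R_\nu^p\rangle])+O(1/N)$. We have proved the following.

**Theorem 1.** *For any hierarchy parameters there are $c,C,p_0>0$ such that, for all $p\ge p_0$ and all $T>0$,*

$$|f_p(T)-f_{\rm GREM}(T)|\le Ce^{-cp},\qquad\Big|\lim_{N\to\infty}[\langle R_\nu^p\rangle]-(1-Tg_\nu^*)\Big|\le Ce^{-cp}.$$

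*The Parisi measure is supported within distance $Ce^{-cp}$ of $\{v^0,\dots,v^K\}$. The corners $0,\dots,s-1$ have total mass $T(g_s^*+O(e^{-cp}))$.*

## 4. Multiple-step transitions at finite $p$

Theorem 1 does not count the RSB steps, since a corner could have internal structure or an exponentially small mass. We now determine the number of atoms.

### 4.1. One atom in each corner

The Jacobian of $F$ is

$$\partial_{\nu'}F_\nu=p(p-1)\kappa_{\nu'}y_{\nu'}^{p-2}\sum_{s\le\min(\nu,\nu')}\frac{\lambda_s}{\Lambda_\nu}\Gamma_s'(h_s(y)). \tag{15}$$

Consider it on the segment joining two points of a corner $n<K$. By (11), inequality (10) applies there. If $\nu'>n$, then $y_{\nu'}^{p-2}\le\delta$ and $\Gamma_s'\le C$. If $\nu'\le n$, then $s\le n$, and (9) and (10) give $\Gamma_s'\le\delta$. Every entry of (15) is thus at most $\delta$.

Both endpoints are fixed points of $F$, so they coincide. Each corner $n<K$ therefore contains at most one point, at every temperature.

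The same holds for corner $K$ when $\beta\le p^2$. Indeed, (A.1) and (9) then give $\Gamma_s'\le\beta^2(1-\Gamma_s)\le\delta$ on the segment.

### 4.2. Transition points

Assume that the parameters are generic. If $n$ is not a vertex, (13) and (14) give $W_n\ge c$, so corner $n$ is empty by (12). For a vertex $n_j$, (14) gives $\Delta_{n_j}>0$ when $\beta>b_j+\delta$. For $\beta<b_j$ we have $W^*_{n_j}\ge c(b_j-\beta)$, so corner $n_j$ is empty when $\beta<b_j-\delta$.

It remains to exclude re-entrance near $b_j$. There the Parisi measure is described by

$$\pi=(\beta,\ g^1,\dots,g^j,\ y^1,\dots,y^j).$$

The origin has mass $Tg^1$, and the point $y^i$ near $v^{n_i}$ has mass $T(g^{i+1}-g^i)$, with $g^{j+1}=\beta$. We allow $y^j$ to have zero mass. Appendix B shows that the functions

$$\Gamma_s(h_s(y^i))-\mathbf 1_{s\le n_i},\qquad D_s(h_s(y^i))-\mathbf 1_{s\le n_i}\frac{2\ln2}{g_s^2} \tag{16}$$

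are Lipschitz in $\pi$ with constant $\delta$.

Suppose that corner $n_j$ is occupied at $\beta$ and empty at some $\beta'>\beta$, both close to $b_j$. Describe the two measures by $\pi$ and $\pi'$, choosing $y'^j=y^j$, and let $r=|\pi'-\pi|_\infty>0$.

Equations (6) and (16) give $|y'^i-y^i|\le\delta r$ for $i<j$. In both systems $\min G=G(0)=0$. Hence $G(y^i)$ does not change between them for $i<j$, and it does not decrease for $i=j$. Using (4), (16) and $|\omega'|\le p^2$, we get

$$|W'_{n_i}-W_{n_i}|\le\delta r\quad(i<j),\qquad W'_{n_j}-W_{n_j}\ge-\delta r .$$

The difference $W_{n_i}-W_{n_{i-1}}$ depends only on $g^i$ and has derivative at most $-c$. Therefore $|g'^i-g^i|\le\delta r$ for $i<j$, and $g'^j-g^j\le\delta r$.

On the other hand, $g^j<\beta<\beta'=g'^j$, so $0<\beta'-\beta<g'^j-g^j$. Every coordinate of $\pi'-\pi$ is thus at most $\delta r$ in absolute value, which is a contradiction.

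Uniqueness and compactness imply that $\mu$ is weakly continuous in $\beta$. Occupation of a corner is therefore an open condition, and we obtain the phase diagram.

**Theorem 2.** *For generic hierarchy parameters and all sufficiently large $p$, there are numbers $0=\beta_0<\beta_1<\dots<\beta_k$, with $\beta_j=b_j+O(e^{-cp})$ for $j\ge1$, such that the following statements hold.*

- *Corner $n_j$ is occupied if and only if $\beta>\beta_j$. No other corner is ever occupied.*
- *For $0\le j<k$ and $\beta_j<\beta\le\beta_{j+1}$, the Parisi measure has exactly $j+1$ atoms.*
- *For $\beta_k<\beta\le p^2$, it has exactly $k+1$ atoms.*

At each transition the new atom grows from zero mass, at a distance of order one from the existing atoms.

### 4.3. Implications for the hierarchical entropies

In [6], level $\nu$ is assigned the entropy $\mathsf s_\nu(T)=\ln\alpha_\nu-a_\nu/(4T^2)$. That paper observes that $\mathsf s_2$ can become negative without a transition. It also proposes merging neighbouring breaking parameters when their extremizers are wrongly ordered.

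Both features follow at finite $p$ from (12), because $w_\nu(g)=2\mathsf s_\nu(1/g)/g^2$. Only the partial sums $W_n$ are constrained in sign, so an individual entropy may be negative. Moreover, $W_n>\delta$ forces the exact equality $g_n=g_{n+1}$, which is the merging rule.

## 5. The Gardner transition

By section 4.1, further symmetry breaking can occur only in corner $K$. We now take $\beta\ge p^2$, so that this corner is occupied. Let $y^-$ be its smallest point, and put

$$t_s=h_s(y^-),\qquad g=g_K=b_k+O(\delta).$$

By (11), $\bar h_s-t_s\le\delta$.

### 5.1. Distribution of small fields

Let $\rho_s(t,x)$ be the density of the $s$th diffusion $X_t$, and define

$$\rho_*=\frac{\exp(-pa_Kb_k^2/4)}{2\sqrt{\pi pa_K}} .$$

We have $\gamma_s\le g$ on $[0,t_s)$, and (11) gives

$$\int_0^{t_s}\gamma_s^2=p\sum_{\nu\ge s}\kappa_\nu g_\nu^2+O(\delta).$$

For $s<K$ this exceeds $p\kappa_Kg^2$ by at least $cp$. Since $\kappa_K=a_K/2$, the bound (A.9) yields

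$$\rho_s(t_s,x)\le\delta\rho_*e^{g|x|}\qquad(s<K). \tag{17}$$

For $s=K$ we use the exact formula (A.8). On $[0,t_K)$, the measure $d\gamma_K$ has mass $g$ and is carried by $[0,\delta]$. For $r\le\delta$, (2) and (A.3) give

$$\Phi_K(0,0)-C\delta\le\Phi_K(r,x)\le\Phi_K(0,0)+|x| .$$

In addition, (A.4) and (A.7) give, uniformly in $x$,

$$\Phi_K(t_K,x)-\Phi_K(0,0)=|x|-\frac{\ln2}{g}-\frac{gt_K}2+o(1).$$

Insert these in (A.8), with $t_K=pa_K/2+O(\delta)$. For the lower bound, use Jensen's inequality and $\mathbb E(|B_r|\mid B_{t_K}=x)\le\sqrt r+r|x|/t_K$. With $\eta=p^{-1/2}$, the result is

$$\rho_K(t_K,x)\le(1+o(1))\rho_*e^{g|x|}\ \ \text{for all }x,\qquad \rho_K(t_K,x)\ge(1-o(1))\rho_*\ \ \text{for }|x|\le\eta. \tag{18}$$

We must carry the upper bounds through $[t_s,\bar h_s]$, where $\gamma_s$ is unknown and may be as large as $\beta$. The Fokker–Planck equation is

$$\partial_t\rho=\tfrac12\partial_x^2\rho-\gamma u\,\partial_x\rho-\gamma\chi\rho .$$

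Since $\gamma\chi\ge0$, the Feynman–Kac formula gives $\rho_s(t,x)\le\mathbb E\rho_s(t_s,Y)$. Here $Y$ is the position at time $t-t_s\le\delta$ of a diffusion started at $x$, with the time-reversed drift $-\gamma u$. This drift points towards the origin. Whatever its size, we therefore have $|Y|\le|x|+2\max_{r\le\delta}|B_r|$. Thus, for $t_s\le t\le\bar h_s$ and $|x|\le\eta$,

$$\rho_K(t,x)\le(1+o(1))\rho_*,\qquad\rho_s(t,x)\le\delta\rho_*\quad(s<K). \tag{19}$$

### 5.2. The stable region

Define

$$T_{\rm G}=\frac43\lambda_K\kappa_Kp^2\rho_*=\frac{\lambda_K}{3}\sqrt{\frac{a_K}{\pi}}\;p^{3/2}\exp\Big(-\frac{pa_Kb_k^2}{4}\Big). \tag{20}$$

Fix $\varepsilon\in(0,1)$, and suppose that $p^2\le\beta\le(1-\varepsilon)/T_{\rm G}$. We bound $\Gamma_s'(t)=\int\rho_s\chi_s^2\,dx$ for $t\ge t_s$.

Start $X$ at time $t$ from a point $x\ge\eta$. Its drift is nonnegative while $X$ is positive. It therefore reaches $x/2$ before time $\bar h_s$ with probability at most $2e^{-x^2/(8\delta)}$. Since $u_s(t,x)=\mathbb E\tanh\beta X_{\bar h_s}$, it follows that

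$$1-u_s(t,x)\le2e^{-\beta x}+4e^{-x^2/(8\delta)}\le Ce^{-p^{3/2}} .$$

By (A.1) and $\beta\le e^{Cp}$, the region $|x|\ge\eta$ contributes at most $\delta$ to $\Gamma_s'$.

For the remaining region, (A.1) and the substitution $du=\chi\,dx$ give

$$\int\chi_s^2\,dx\le\beta\int_{-1}^1(1-u^2)\,du=\frac{4\beta}3 .$$

This bound holds whatever the structure of corner $K$. Combining it with (19), we obtain

$$\lambda_K\kappa_Kp^2\,\Gamma_K'(t)\le\beta T_{\rm G}+o(1),\qquad\Gamma_s'(t)\le\delta\quad(s<K).$$

On a segment joining two points of corner $K$, the $(K,K)$ entry of (15) is thus at most $1-\varepsilon+o(1)$, and all other entries are at most $\delta$. So $F$ is a contraction there in the maximum norm, and the corner is a single atom.

### 5.3. The unstable region

Now let $\beta\ge(1+\varepsilon)/T_{\rm G}$, and suppose that corner $K$ is the single atom $y^-$. Then $\gamma_K=\beta$ on $[t_K,\bar h_K]$, so $\chi_K(t_K,x)=\beta/\cosh^2\beta x$. The lower bound in (18) required no upper bound on $\beta$, and it gives

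$$\Gamma_K'(t_K)\ge(1-o(1))\rho_*\beta\int_{|z|\le\beta\eta}\frac{dz}{\cosh^4z}=\Big(\frac43-o(1)\Big)\beta\rho_* .$$

By (15), $\partial_KF_K(y^-)\ge(1-o(1))\beta T_{\rm G}>1$. Equations (5) and (6) then give $\partial_K^2G(y^-)<0$. This contradicts the fact that $y^-$ is an interior minimizer of $G$. Together with theorem 2, we have the following.

**Theorem 3.** *Fix generic hierarchy parameters and $\varepsilon\in(0,1)$, and define $T_{\rm G}$ by (20). For all sufficiently large $p$, the following statements hold.*

- *If $\beta_k<\beta\le(1-\varepsilon)/T_{\rm G}$, the model is exactly $k$RSB.*
- *If $\beta\ge(1+\varepsilon)/T_{\rm G}$, the support of the Parisi measure has at least $k+2$ points. It consists of $k$ isolated atoms and a set within $O(e^{-cp})$ of $(1,\dots,1)$.*

For $K=2$, the case treated in [6], the results read as follows.

- If $T_2<T_1$, cooling gives the sequence RS, 1RSB, 2RSB, and
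$$T_{\rm G}=\tfrac13\lambda_2\sqrt{a_2/\pi}\;p^{3/2}\alpha_2^{-p}.$$
- If $T_1<T_2$, cooling gives the sequence RS, 1RSB, and
$$T_{\rm G}=\tfrac13\lambda_2\sqrt{a_2/\pi}\;p^{3/2}2^{-a_2p}.$$

In the second case the free energy at $p=\infty$ is that of the REM and shows no trace of the hierarchy. Nevertheless, $T_{\rm G}$ is exponentially larger than its value $p^{3/2}2^{-p}/(3\sqrt\pi)$ for $K=1$.

For $K=1$, the condition used in section 5.3 is Gardner's instability criterion [3], which has been evaluated at large $p$ by replica methods in related one-level models [16].

## 6. Conclusions

The higher-step RSB picture proposed in [6] at $p=\infty$ is exact at large finite $p$. A single Hamiltonian with one interaction degree passes through the phases RS, 1RSB, …, $k$RSB on cooling. Any $k$ can be realized by choosing $K=k$ and $T_1>\dots>T_K$. The sequence ends at a transition that the GREM does not have, caused by small local fields in the last block of spins.

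Some questions remain open. Our threshold for $p$ is not explicit. The Gardner point is located only up to a factor $1+o(1)$, and we have not proved that the RSB below it is continuous, as is known for $K=1$ [9]. For nongeneric parameters, theorem 1 and the statements about corner $K$ in section 5 still hold, but we have not decided whether levels that freeze simultaneously split at finite $p$.

## Appendix A. Estimates for the single-spin problem

We drop the index $s$ and consider (2) on $[0,h]$, with any nondecreasing $\gamma:[0,h]\to[0,\beta]$. Write $u_t=u(t,X_t)$ and $\chi_t=\chi(t,X_t)$. Itô's formula gives the standard identities [14, 15]

$$du_t=\chi_t\,dB_t,\qquad d\chi_t=-\gamma\chi_t^2\,dt+\partial_x\chi\,dB_t,\qquad d\Phi(t,X_t)=\tfrac12\gamma u_t^2\,dt+u_t\,dB_t .$$

### A.1. General inequalities

Start the diffusion from $(t,x)$. Then

$$\chi(t,x)=\mathbb E\Big(\beta(1-u_h^2)+\int_t^h\gamma\chi_r^2\,dr\Big),\qquad1-u(t,x)^2=\mathbb E\Big(1-u_h^2+\int_t^h\chi_r^2\,dr\Big).$$

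Comparing the two identities gives

$$\gamma(t)(1-u^2)\le\chi\le\beta(1-u^2). \tag{A.1}$$

The upper bound is also used in [11] to control an atom near overlap one. By the lower bound and Itô's formula, $\sqrt{1-u_t^2}\,\exp(\frac12\int_0^t\gamma^2)$ is a nonnegative local supermartingale. Hence

$$1-\Gamma(t)\le\mathbb E\sqrt{1-u_t^2}\le\exp\Big(-\frac12\int_0^t\gamma^2\Big). \tag{A.2}$$

Start again from $(t,x)$, with $t+1\le h$, and let $V=\int_t^{t+1}\mathbb E\chi_r^2\,dr\le1-u(t,x)^2$. Average the identity $\chi(t,x)=\mathbb E\chi_\tau+\int_t^\tau\gamma\,\mathbb E\chi_r^2\,dr$ over $\tau\in[t,t+1]$. The Cauchy–Schwarz inequality gives

$$\chi\le\sqrt V+\gamma(t+1)V\le(1+\gamma(t+1))\sqrt{1-u^2}. \tag{A.3}$$

This bound does not involve $\beta$.

Next we have

$$0\le\Phi(t,x)-|x|-\frac12\int_t^h\gamma\le T\ln2+\sqrt{h-t}. \tag{A.4}$$

The lower bound follows by comparison with the solutions $\pm x+\frac12\int_t^h\gamma$ of (2). For the upper bound, use $\Phi(t,x)=\mathbb E(\Phi(h,X_h)-\frac12\int_t^h\gamma u_r^2\,dr)$ and $|u|-u^2/2\le1/2$.

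Equation (2) also implies $\Phi(0,0)\ge\mathbb E\Phi(t,B_t)$. With (A.4), this yields

$$S\ge\sqrt{2t/\pi}-t\gamma(t)/2. \tag{A.5}$$

Finally, when $\gamma=\gamma_s$, the identity $\mathbb E\chi_t=\beta(1-\Gamma(h))+\int_t^h\gamma\Gamma'$ can be written as

$$\mathbb E\chi_t=\beta\int\big(1-\Gamma(\max(t,h_s(y)))\big)\,d\mu. \tag{A.6}$$

### A.2. A long plateau

Suppose that $\kappa p\le h\le Cp$ and that $\gamma=g\in[c,C]$ on $[\delta,\kappa p/2]$. Put $\tau=\kappa p/4$. We claim that

$$\mathbb E\chi_{\tau}\le\delta,\qquad D(t)=\frac{2\ln2}{g^2}+O(\delta)\quad(t\ge\tau),\qquad S=\frac{\ln2}g+O(\delta). \tag{A.7}$$

The first assertion follows from (A.2) and (A.3).

For the second, let $e_t=\chi_t-g(1-u_t^2)$. By (A.3), $|e_t|\le C$ on $[0,\tau]$. On $[\delta,\tau]$ it is a nonnegative martingale, with mean at most $\mathbb E\chi_\tau\le\delta$. Therefore $\int_0^\tau\mathbb E(|e_t|+e_t^2)\,dt\le\delta$.

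Compare $u_t$ with the solution of $d\tilde u=g(1-\tilde u^2)dB$, $\tilde u_0=0$. We have

$$\frac{d}{dt}\mathbb E(u_t-\tilde u_t)^2\le8g^2\,\mathbb E(u_t-\tilde u_t)^2+2\mathbb Ee_t^2 .$$

Gronwall's inequality gives $|\Gamma(t)-\mathbb E\tilde u_t^2|\le\delta$ for $t\le c'p$, if $c'>0$ is small enough. For larger $t$, both $1-\Gamma(t)$ and $1-\mathbb E\tilde u_t^2$ are at most $Ce^{-ct}$, by the argument for (A.2).

Let $\mathcal H(u)$ be the entropy of an Ising spin with mean $u$, so that $\mathcal H''=-1/(1-u^2)$. Itô's formula gives

$$\frac{g^2}{2}\int_0^\infty\mathbb E(1-\tilde u_t^2)\,dt=\mathcal H(0)=\ln2 .$$

This proves the second assertion.

For the third, apply Itô's formula to $\Phi-xu-\frac12\int_t^h\gamma$, whose terminal value is $T\mathcal H(u_h)$. We get

$$S=T\,\mathbb E\mathcal H(u_h)+\int_0^h\Big(\mathbb E\chi_t-\frac\gamma2(1-\Gamma)\Big)dt .$$

The first term is at most $\delta$, by (A.2) and $\mathcal H(u)\le C\sqrt{1-u^2}$. For $t\ge\tau$ the integrand lies between $0$ and $\mathbb E\chi_\tau$, by (A.1) and because $\mathbb E\chi_t$ is nonincreasing. The interval $[0,\tau]$ contributes $gD(\tau)/2+O(\delta)$. This completes the proof of (A.7).

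### A.3. Density of the field

Let $\varphi_t$ be the centred Gaussian density of variance $t$. By (2), the Girsanov weight of $X$ is $\exp\int_0^t\gamma(r)\,d\Phi(r,B_r)$. Integration by parts gives the representation used in [14],

$$\rho(t,x)=\varphi_t(x)\,\mathbb E\Big(\exp\int_{[0,t)}\big(\Phi(t,x)-\Phi(r,B_r)\big)\,d\gamma(r)\ \Big|\ B_t=x\Big), \tag{A.8}$$

where $d\gamma$ includes the atom $\gamma(0)$ at $0$.

By (A.1), $-\partial_r\Phi(r,0)=\chi(r,0)/2\ge\gamma(r)/2$. Hence $\Phi(r,B_r)\ge\Phi(r,0)\ge\Phi(t,0)+\frac12\int_r^t\gamma$. Since also $\Phi(t,x)\le\Phi(t,0)+|x|$, we obtain

$$\rho(t,x)\le\varphi_t(x)\exp\Big(\gamma(t-)|x|-\frac12\int_0^t\gamma^2\Big). \tag{A.9}$$

## Appendix B. Dependence on the RSB parameters

We prove the Lipschitz bound for (16). Fix a small constant $c_0>0$, and let $\mathcal D$ be the set of $\pi$ with

$$|\beta-b_j|\le c_0,\quad|g^i-b_i|\le c_0,\quad g^j\le\beta,\quad y^i\in[0,1]^K,\quad|y^i-v^{n_i}|_\infty\le p^{-2}.$$

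This set is convex and bounded, and it contains a ball of radius $cp^{-2}$. On $\mathcal D$, the times $h_s(y^i)$ are nondecreasing in $i$. They exceed $\kappa p/2$ for $s\le n_i$ and are at most $\delta$ otherwise. Thus (A.2), (A.3) and (A.7) show that each function $Q$ in (16) satisfies $|Q|\le\delta$ throughout $\mathcal D$.

We next show that the second derivatives of $Q$ are at most $p^C$. Each $\gamma_s$ is a step function with values in $[c,C]$. Its step lengths lie in $[0,Cp]$ and have polynomially bounded derivatives in $\pi$. Call a function of $x$ and of these values and lengths *tame* if it and each of its derivatives are bounded by a power of $p+|x|$. The terminal condition in (2) is tame.

Let $\phi$ be tame and $1$-Lipschitz in $x$, and let $\psi$ be tame. Then so are

$$\frac1g\ln\mathbb Ee^{g\phi(x+B_\ell)}\qquad\text{and}\qquad\frac{\mathbb E(\psi e^{g\phi})(x+B_\ell)}{\mathbb Ee^{g\phi(x+B_\ell)}} .$$

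Indeed, $\partial_\ell$ acts on a Gaussian average as $\frac12\partial_x^2$. Every derivative is therefore a polynomial in $1/g$, in the first displayed function, and in tilted averages of tame functions. The tilted law is that of a diffusion with drift at most $g$, run for a time $\ell\le Cp$, so its moments are polynomially bounded.

The first operation solves (2) across one step and preserves the Lipschitz property. Iterating the second gives $\Gamma_s$ at the end of any step. Dividing a step in a fixed proportion gives $\Gamma_s$ at interior points, and integrating over that proportion gives $D_s$. This proves the bound on second derivatives.

Now take $\pi\in\mathcal D$, a point $\pi_1$ in the inscribed ball, and $0<z\le1$. Taylor's formula at $\pi+z(\pi_1-\pi)$ gives

$$|\nabla Q(\pi)\cdot(\pi_1-\pi)|\le2\delta/z+Cp^Cz .$$

Choose $z=\sqrt\delta$ and take the difference between antipodal choices of $\pi_1$. We obtain $|\nabla Q|\le Cp^{C+2}\sqrt\delta$, which is again exponentially small. Since $\mathcal D$ is convex, this is the required Lipschitz bound.
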